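\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{{\mathbb{R}^n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[One-sided Littlewood-Paley-Stein inequalities]
{One-sided Littlewood-Paley-Stein inequalities in the Hermite and Schr\"odinger settings on BMO and Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

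\begin{document}

\begin{abstract}
Let $L=-\Delta+V$ on $\R$, $n\geq1$, where $V$ is any nonnegative locally integrable potential, or $V(x)=|x|^2+\alpha$ with $\alpha>-n$. We determine the Banach spaces $\B$ in which each half of the $\gamma$-radonifying Littlewood-Paley-Stein equivalence for the Poisson semigroup of $L$ holds. On $H^1_L$, on $BMO_L$ and on $L^p$, the upper estimate holds exactly when $\B$ is UMD$^+$, and the lower estimate exactly when $\B$ is UMD$^-$. Both classes are strictly larger than UMD. As a tool, we prove that UMD$^+$ and UMD$^-$ are equivalent to their Paley-Walsh versions, and that dyadic upper decoupling implies general upper decoupling.
\end{abstract}

\maketitle

\section{Introduction}

Let $\{P_t\}_{t>0}$ be the classical Poisson semigroup and let $H$ be the real Hilbert space $L^2((0,\infty),dt/t)$. For $1<p<\infty$, the $L^p$ norm of a scalar function $f$ is comparable to that of
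$$g(f)(x)=\|t\partial_tP_tf(x)\|_H,\quad x\in\R.$$
Hyt\"onen \cite{Hy} and Kaiser and Weis \cite{KW} extended this fact to functions with values in a UMD space $\B$, replacing the norm of $H$ by a Gaussian one. An operator $T:H\to\B$ belongs to $\gamma(H,\B)$ when the series in
$$\|T\|_\gamma=\Big(\E\Big\|\sum_k\gamma_kTe_k\Big\|^2\Big)^{1/2}$$
converges in mean square. Here $(e_k)$ is an orthonormal basis and $(\gamma_k)$ is a standard Gaussian sequence. A function $h:(0,\infty)\to\B$ is identified with the operator $e\mapsto\int_0^\infty h(t)e(t)\,dt/t$.

Betancor, Castro, Curbelo, Fari\~na and Rodr\'{\i}guez-Mesa \cite{BCCFR} treated the Hermite operator $\LL=-\Delta+|x|^2$ at the endpoints. Their main result \cite[Theorem 1.2]{BCCFR} is that, if $\B$ is UMD and $\alpha>-n$, then
\begin{equation}\label{old}
\|f\|_{E(\R,\B)}\sim\big\|t\partial_te^{-t\sqrt{\LL+\alpha}}f\big\|_{E(\R,\gamma(H,\B))},\quad E=H^1_\LL\text{ or }BMO_\LL.
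\end{equation}
They recovered the UMD property from one half of \eqref{old} together with a bound for a second square function \cite[Theorem 1.4]{BCCFR}. Later, two-sided $L^p$ estimates for heat semigroups were shown to characterize UMD in the Hermite and Laguerre settings, and for Schr\"odinger operators with $n\geq3$ and potentials in a reverse H\"older class $RH_s$, $s>n/2$ \cite{BCFR1}. Hardy and BMO estimates in the Bessel setting appear in \cite{BCR}, and conical square functions are studied in \cite{BCFR2,Ke}.

This paper has two aims:
\begin{itemize}
\item[$(a)$] to find the exact hypothesis on $\B$ for each of the two inequalities in \eqref{old};
\item[$(b)$] to replace $|x|^2$ by an arbitrary nonnegative potential, in every dimension.
\end{itemize}

The relevant classes are due to Garling \cite{Ga}. Banach spaces will be complex, and $(\varepsilon_k)$ will denote a Rademacher sequence independent of everything else. The space $\B$ is UMD$^+$, respectively UMD$^-$, when for some (equivalently, every) $1<p<\infty$ all finite martingale difference sequences satisfy
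\begin{equation}\label{umd}
\Big\|\sum\varepsilon_kd_k\Big\|_p\leq C\Big\|\sum d_k\Big\|_p,\quad\text{respectively}\quad\Big\|\sum d_k\Big\|_p\leq C\Big\|\sum\varepsilon_kd_k\Big\|_p.
\end{equation}
UMD is the conjunction of the two properties. The space $L^1(0,1)$ is UMD$^-$. Van Neerven \cite{N2} recently constructed a UMD$^+$ space and a superreflexive UMD$^-$ space, neither of which is UMD. He also characterized UMD$^+$ by dimension-free $L^p$ bounds for randomized increments of the Walsh and Ornstein-Uhlenbeck semigroups.

We shall test square function inequalities on Paley-Walsh martingales, those with differences $d_k=r_kv_k(r_1,\dots,r_{k-1})$, where the $r_k$ are independent symmetric signs. For the one-sided inequalities the usual reduction to such martingales breaks down; see \cite{CV} and \cite[Section 1]{CG}, where it is recorded as unknown whether dyadic upper decoupling implies general upper decoupling. Our first theorem settles this. Let $\xi_1,\dots,\xi_K$ be independent random variables with independent copies $\xi_k'$. Given $F_k=F_k(\xi_1,\dots,\xi_k)$, write
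\begin{equation}\label{prime}
F_k'=F_k(\xi_1,\dots,\xi_{k-1},\xi_k').
\end{equation}
This is the standard model of a decoupled tangent sequence \cite{MS}.

\begin{Th}\label{ThM}
Let $\B$ be a Banach space and $1<p<\infty$.
\begin{itemize}
\item[$(a)$] $\B$ is UMD$^+$ if, and only if, the first inequality in \eqref{umd} holds for Paley-Walsh martingales.
\item[$(b)$] The following are equivalent: $(i)$ $\B$ is UMD$^-$; $(ii)$ the second inequality in \eqref{umd} holds for Paley-Walsh martingales; $(iii)$ $\|\sum d_k\|_p\leq C\|\sum d_k'\|_p$ for all martingale differences $d_k(\xi_1,\dots,\xi_k)$.
\end{itemize}
\end{Th}

We now describe the operators. Let $V\in L^1_{\rm loc}(\R)$ be real and bounded below, let $L=-\Delta+V$ be the form sum, and put $W_t=e^{-tL}$. We call $V$ \emph{admissible} when
\begin{equation}\label{adm}
0\leq W_t(x,y)\leq Ct^{-n/2}e^{-c|x-y|^2/t},\quad t>0,\qquad\text{and}\qquad\|\nabla u\|_2\leq C\|\sqrt L\,u\|_2 .
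\end{equation}
The first condition forces $L\geq0$. Every $V\geq0$ is admissible, by the Feynman-Kac formula, and so is $|x|^2+\alpha$ for $\alpha>-n$ (see the Appendix). We set
$$\G f(x,t)=t\partial_te^{-t\sqrt L}f(x).$$

For a Banach space $Y$, the space $H^1_L(\R,Y)$ consists of those $f\in L^1(\R,Y)$ for which $\|f\|_{H^1_L}=\|\sup_{t>0}\|W_tf\|\,\|_1$ is finite. Put
$$T_r=I-W_{r^2},\qquad\|u\|_{[r]}=\sup_{x\in\R}\Big(\frac1{|B(x,r)|}\int_{B(x,r)}\|u\|^2\Big)^{1/2}.$$
In the spirit of \cite{DY}, $f\in BMO_L(\R,Y)$ means that
\begin{equation}\label{growth}
\int_\R\frac{\|f(x)\|}{(1+|x|)^{n+1}}\,dx<\infty
\end{equation}
and that the seminorm $\|f\|_{BMO_L}=\sup_{r>0}\|T_rf\|_{[r]}$ is finite. When $V=0$, the function $g(f)$ can be identically infinite for bounded $f$. We therefore apply $T_r$ before taking the $\gamma$-norm, that is,
$$\|\G f\|_{BMO_L(\R,\gamma(H,\B))}=\sup_{r>0}\|\G T_rf\|_{[r]}.$$
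For $L=\LL+\alpha$ all these definitions agree with those of \cite{BCCFR} (Proposition \ref{PrH}). The norm of a function outside the space in question is $+\infty$.

\begin{Th}\label{ThG}
Let $n\geq1$, let $V$ be admissible, and let $\B$ be a Banach space. Let $E$ be any one of $H^1_L$, $BMO_L$ and $L^p$, $1<p<\infty$.
\begin{itemize}
\item[$(a)$] $\B$ is UMD$^+$ if, and only if, there is $C>0$ such that
$$\|\G f\|_{E(\R,\gamma(H,\B))}\leq C\|f\|_{E(\R,\B)},\quad f\in E(\R,\B).$$
\item[$(b)$] $\B$ is UMD$^-$ if, and only if, there is $C>0$ such that
$$\|f\|_{E(\R,\B)}\leq C\|\G f\|_{E(\R,\gamma(H,\B))},\quad f\in E(\R,\B).$$
\end{itemize}
Moreover, if $\B$ is UMD$^-$, then $\|f\|_{H^1_L(\R,\B)}\leq C\|\G f\|_{L^1(\R,\gamma(H,\B))}$ for every $f\in L^1(\R,\B)$.
\end{Th}

Combining this with the examples above gives the following.

\begin{Cor}
For each admissible $V$ and each $E$ as above, the equivalence $\|f\|_E\sim\|\G f\|_E$ holds if, and only if, $\B$ is UMD. Neither of its two halves implies UMD, even among superreflexive spaces.
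\end{Cor}

For Markov semigroups, upper $L^p$ estimates under UMD$^+$ can be drawn from Rota's dilation; see \cite{Hy,HLN,N2}. The main difficulty is the lower estimate. In \cite{BCCFR} it comes from the upper estimate in $\B^*$, which is false for $\B=\ell^1$. In a UMD$^-$ space we cannot use Stein's inequality for conditional expectations either. We show that a version of it for adapted sequences survives (Lemma \ref{half}), and we use it in an absorption argument (Subsection \ref{ss:low}).

Section \ref{s:M} proves Theorem \ref{ThM}. Sections \ref{s:suf} and \ref{s:nec} prove the two directions of Theorem \ref{ThG}, and the Appendix deals with the Hermite spaces. The letters $C$ and $c$ stand for positive constants whose values may vary.

\section{Proof of Theorem \ref{ThM}}\label{s:M}

For a finite sequence $b=(b_k)$ in $\B$, put $\|b\|_R=(\E\|\sum\varepsilon_kb_k\|^2)^{1/2}$, and define $\|b\|_G$ likewise with Gaussians. For a sequence $F=(F_k)$ of functions, put $\tn F_p=\|\,\|F\|_R\|_{L^p}$. For infinite sequences we take suprema over finite subsequences. We use freely the Kahane-Khintchine inequalities, the contraction principle, and $\|b\|_R\leq C\|b\|_G$. We also need two facts from \cite[Chapter 7]{HNVW}.

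First, if $\B$ has finite cotype, then for all large $q<\infty$ and all real random variables $\theta_k$,
\begin{equation}\label{cot}
\big(\E\|(\theta_kb_k)\|_R^q\big)^{1/q}\leq C\max_k\|\theta_k\|_q\,\|b\|_R
\end{equation}
(\cite[Theorem 7.2.6]{HNVW}). In particular $\|b\|_G\leq C\|b\|_R$. Second, if $\B$ is $K$-convex, then it has finite cotype and, for $1<p<\infty$,
\begin{equation}\label{dual}
\tn F_p\leq C\sup\Big\{\Big|\int\sum\langle g_k,F_k\rangle\Big|:\ g_k\in L^{p'}(\B^*),\ \tn g_{p'}\leq1\Big\}.
\end{equation}

We shall work with two weak inequalities for Paley-Walsh martingales $f_k=\sum_{i\leq k}r_iv_i$, $k\leq K$:
$$(D^+)\quad\E\|v\|_R\leq C\|f_K\|_\infty,\qquad\qquad(D^-)\quad\E\|f_K\|\leq C\big\|\,\|v\|_G\big\|_\infty.$$
Each follows from the corresponding Paley-Walsh inequality in \eqref{umd}. We prove that $(D^\pm)$ implies UMD$^\pm$. The first step is a standard use of Burkholder's method \cite{Bu}. Write $f^*=\max_k\|f_k\|$.

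\begin{Lem}\label{extra}
If $(D^-)$ holds, then $\B$ has finite cotype and $\|f^*\|_p\leq C\tn v_p$ for $1\leq p<\infty$. If $(D^+)$ holds, then $\tn v_p\leq C\|f_K\|_p$ for $1<p<\infty$.
\end{Lem}

\begin{proof}
Assume $(D^-)$. Finite cotype is obtained as in \cite{Ga}. In $\ell^\infty(\{-1,1\}^K)$ let $v_k(t)=t_k$ if $t_i=r_i$ for all $i<k$, and $v_k(t)=0$ otherwise. Then $\|f_K\|=K$, whereas $\|\sum\gamma_kv_k\|\leq3\max_j|\sum_{k\leq j}\gamma_kr_k|$, so that $\|v\|_G\leq6\sqrt K$. By the Maurey-Pisier theorem, $\B$ has finite cotype. Hence $(D^-)$ holds with $\|v\|_R$ in place of $\|v\|_G$.

The sequence $s_k=\|(v_i)_{i\leq k}\|_R$ is predictable and increasing; put $s=s_K$. Fix $\lambda>0$ and $0<\delta\leq1/4$. Let $\mu$, $\nu$ and $\sigma$ be the first $k\geq0$ at which $\|f_k\|>\lambda$, $\|f_k\|>2\lambda$ and $s_{k+1}>\delta\lambda$, respectively. Apply $(D^-)$ to $h=\sum_{\mu<k\leq\nu\wedge\sigma}r_kv_k$, conditionally on the signs up to time $\mu$. This gives $\E\|h\|\leq C\delta\lambda\PP(f^*>\lambda)$. On $\{f^*>2\lambda,\ s\leq\delta\lambda\}$ we have $\|h\|\geq(1-\delta)\lambda$. Thus
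$$\PP(f^*>2\lambda,\ s\leq\delta\lambda)\leq C\delta\,\PP(f^*>\lambda).$$
Integration in $\lambda$, with $\delta$ small, yields $\|f^*\|_p\leq C\|s\|_p$.

Under $(D^+)$, let $\mu$ be the first $k$ with $s_k>\lambda$, and let $\sigma$ be the first $k\geq0$ with $\|f_k\|>\delta\lambda$ or $\|v_{k+1}\|>2\delta\lambda$. Then $h=\sum_{\mu<k\leq\sigma}r_kv_k$ is bounded by $4\delta\lambda$. On $\{s>2\lambda,\ f^*\leq\delta\lambda\}$ we have $\|(v_k)_{\mu<k\leq\sigma}\|_R\geq(1-2\delta)\lambda$. As before, this event has probability at most $C\delta\PP(s>\lambda)$. So $\|s\|_p\leq C\|f^*\|_p$, and Doob's inequality applies.
\end{proof}

The next lemma is the key point.

\begin{Lem}\label{half}
Assume $(D^-)$ and let $1\leq p<\infty$. If $v_k=v_k(r_1,\dots,r_{k-1})$, then
$$\tn v_p\leq C\tn{(1_{\{r_k=1\}}v_k)}_p .$$
By symmetry, the same holds with $\{r_k=-1\}$.
\end{Lem}

\begin{proof}
We first show that rare events can be removed. Let $r_{k,i}$, $1\leq i\leq m$, be independent signs, and put
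$$B_k=\{r_{k,1}=\dots=r_{k,m}\},\qquad S_k=\sum_ir_{k,i},\qquad\eta_k=r_{k,1}1_{B_k}.$$
Let $w_k$ be a function of $1_{B_1},\dots,1_{B_{k-1}}$. Since $\E(S_k|\eta_1,\dots,\eta_K)=m\eta_k$, Jensen's inequality gives
$$m\Big\|\sum\eta_kw_k\Big\|_p\leq\Big\|\sum_{k,i}r_{k,i}w_k\Big\|_p\leq C\Big\|\sum_k\Big(\sum_i\varepsilon_{k,i}\Big)w_k\Big\|_p\leq C\sqrt m\,\tn w_p .$$
The second inequality is Lemma \ref{extra}, and the third is \eqref{cot}. The signs $r_{k,1}$ are independent of the events $B_j$, so the left side is comparable to $m\tn{(1_{B_k}w_k)}_p$. Fix $m$ so large that $\tn{(1_{B_k}w_k)}_p\leq\frac12\tn w_p$. Then
\begin{equation}\label{rare}
\tn w_p\leq2\tn{(1_{B_k^c}w_k)}_p .
\end{equation}
By Fubini's theorem, \eqref{rare} remains true if the $w_k$ also depend on variables independent of all the $r_{k,i}$.

Choose $l$ with $(1-2^{1-m})^l\leq1/2$, and take independent copies $(B_k^1),\dots,(B_k^l)$ of $(B_k)$. The event $C_k=\bigcap_j(B_k^j)^c$ has probability at most $1/2$. Using further independent uniform variables $U_k$, we can therefore realize $r_k$ as a function of $1_{C_k}$ and $U_k$ in such a way that $r_k=1$ on $C_k$. Apply \eqref{rare} $l$ times, the $j$-th time with the events $B_k^j$ and with $w_k=v_k\prod_{i<j}1_{(B_k^i)^c}$. We obtain
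$$\tn v_p\leq2^l\tn{(1_{C_k}v_k)}_p\leq2^l\tn{(1_{\{r_k=1\}}v_k)}_p.\qedhere$$
\end{proof}

\begin{Prop}\label{tang}
Assume $(D^-)$ and let $1\leq p<\infty$. With the notation \eqref{prime}, $\tn F_p\sim\tn{F'}_p$. Moreover, every martingale $f_k=\sum_{i\leq k}d_i$ satisfies $\|f^*\|_p\leq C\tn d_p$.
\end{Prop}

\begin{proof}
We use a random swap, a familiar device in decoupling \cite{DG}. Let $\xi_k^+,\xi_k^-$ be independent copies of $\xi_k$. Realize $(\xi_k,\xi_k')$ as $(\xi_k^+,\xi_k^-)$ if $r_k=1$, and as $(\xi_k^-,\xi_k^+)$ otherwise. Once all the $\xi_i^\pm$ are frozen, $F_k^\pm=F_k(\xi_1,\dots,\xi_{k-1},\xi_k^\pm)$ depends only on $r_1,\dots,r_{k-1}$. Also,
$$F_k=1_{\{r_k=1\}}F_k^++1_{\{r_k=-1\}}F_k^-,\qquad F_k'=1_{\{r_k=1\}}F_k^-+1_{\{r_k=-1\}}F_k^+.$$
By Lemma \ref{half} and contraction, both $\tn F_p$ and $\tn{F'}_p$ are comparable to $\tn{F^+}_p+\tn{F^-}_p$.

Suppose now that $F=d$ is a martingale difference sequence. Then $d_k$ is the conditional expectation of $d_k-d_k'=r_k(d_k^+-d_k^-)$ given $\xi_1,\dots,\xi_K$. Jensen's inequality and Lemma \ref{extra} give
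$$\|f^*\|_p\leq C\tn{d^+-d^-}_p\leq C\tn d_p.$$
A martingale on finite $\sigma$-algebras can be put in this form, by letting a uniform variable $\xi_k$ select the next atom. The general case follows by approximation.
\end{proof}

Thus $(D^-)$ implies $(b)(i)$. It also implies $(b)(iii)$: given $\xi$, the $d_k'$ are independent and centered, so $\tn d_p\leq C\tn{d'}_p\leq C\|\sum d_k'\|_p$. Each of $(i)$ and $(iii)$ contains $(ii)$, and part $(b)$ is proved.

Now assume $(D^+)$. We draw three consequences from Lemma \ref{extra}.

\emph{$\B$ is $K$-convex.} If $f-\E f=\sum r_kv_k$, then $\E(r_kf)=\E v_k$. Hence $\|(\E(r_kf))\|_R\leq\tn v_2\leq C\|f\|_2$.

\emph{$\B^*$ is UMD$^-$.} For a $\B^*$-valued Paley-Walsh martingale $g=\sum r_kw_k$ we have $|\E\langle g,f\rangle|\leq\tn w_{p'}\tn v_p\leq C\tn w_{p'}\|f\|_p$, and part $(b)$ applies.

\emph{$\B^*$ satisfies Stein's inequality}, that is, for every filtration,
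\begin{equation}\label{stein}
\tn{(\E_kg_k)}_p\leq C\tn g_p,\quad1<p<\infty.
\end{equation}
For $\B$-valued $g_k$ and $\sigma$-algebras generated by initial segments of $(r_i)$, this is Bourgain's argument \cite{Bou2}. Insert a new sign $r_k'$ right after the signs defining $\E_k$. The martingale difference of $\sum r_k'g_k$ at that step is $r_k'\E_kg_k$, so Lemma \ref{extra} and contraction give \eqref{stein}. The inequality passes from such filtrations to arbitrary ones, and from $\B$ to $\B^*$, by \cite[Theorem 3.1 and Proposition 3.5]{N1}.

Finally, let $d_k=(\E_k-\E_{k-1})f$ be arbitrary $\B$-valued martingale differences. For $\B^*$-valued $g_k$, the last two facts give
$$\Big|\E\sum\langle g_k,d_k\rangle\Big|\leq\Big\|\sum(\E_k-\E_{k-1})g_k\Big\|_{p'}\|f\|_p\leq C\tn g_{p'}\|f\|_p.$$
By \eqref{dual}, $\B$ is UMD$^+$. This completes the proof. \qed

\section{Proof of Theorem \ref{ThG}: sufficiency}\label{s:suf}

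The argument has six steps. The first is valid for every Banach space.

\subsection{}\label{ss:ker}
We begin with kernel estimates. Put $A=\sqrt L$, $N=6n+3$ and $\kappa_j(x)=2^{jn}(1+2^j|x|)^{-N}$.

\begin{Lem}\label{ker}
Let $\varphi$ be a real even Schwartz function. The kernel $K$ of $\varphi(2^{-j}A)$ is real and symmetric, and almost everywhere
$$|K(x,y)|\leq C\kappa_j(x-y),\qquad\|\nabla_xK(\cdot,y)\|_2\leq C2^{j(1+n/2)},$$
where $C$ is controlled by a fixed seminorm of $\varphi$. If $\widehat\varphi$ is supported in $[-1,1]$, then $K(x,y)=0$ for $|x-y|>2^{-j}$.
\end{Lem}

\begin{proof}
By \eqref{adm}, the kernel of $(I+4^{-j}L)^{-n}$ is bounded by $C\kappa_j$. So this operator maps $L^1$ to $L^2$ and $L^2$ to $L^\infty$ with norm at most $C2^{jn/2}$. The spectral theorem gives $|K|\leq C2^{jn}$ and, with \eqref{adm}, the gradient bound. The support property holds because $\cos(tA)$ has propagation speed one \cite[Section 3]{CS}. Consequently, if $2^j|x-y|>R\geq1$, we may multiply $\widehat\varphi$ by a smooth cutoff vanishing on $[-R/2,R/2]$ and equal to $1$ off $[-R,R]$ without changing $K(x,y)$. The new symbol has seminorms $O(R^{-N})$.
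\end{proof}

A \emph{bump} is a smooth real function supported in $[1/2,2]$, extended evenly. We measure bumps in $C^M$, for a large fixed $M$. Fix a bump $\zeta$ with $\sum_j\zeta(2^{-j}z)=1$ for $z>0$. Put $Z_j=\zeta(2^{-j}A)$ and $\chi=1-\sum_{j\geq1}\zeta(2^{-j}\cdot)$.

Let $\mathcal A$ be the class of smooth real $\varphi$ on $(0,\infty)$ such that $|z^l\varphi^{(l)}(z)|\leq C_l\min\{z,1/z\}$ for all $l\geq0$. It contains
$$\psi_0(z)=ze^{-z}\qquad\text{and}\qquad\omega(z)=e^{-z}-e^{-2z}.$$
Note that $\G f(\cdot,t)=-\psi_0(tA)f$. If $\varphi\in\mathcal A$, and $\vartheta\in\mathcal A$ has no zeros in $[1/2,2]$, then
\begin{equation}\label{exp}
\varphi(2^{-k}A)=\sum_{i\in\Z}\varphi_i(2^{-k-i}A)\,\vartheta(2^{-k-i}A),\qquad\|\varphi_i\|_{C^M}\leq C2^{-|i|},
\end{equation}
with the bumps $\varphi_i(z)=\varphi(2^iz)\zeta(z)/\vartheta(z)$. The kernels of these terms are dominated in sum by $C\sum_i2^{-|i|}\kappa_{k+i}$, an integrable function which is $O(|x|^{-n-1})$ at infinity. Hence our operators are bounded on the space of functions satisfying \eqref{growth}, and such expansions converge there. Identities between the operators extend to that space from $L^2$ by density.

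Put $\G^*f=\sup_{s\geq0}\|W_s\G f\|_\gamma$. If $m$ is a bump, then $\psi_0(2^jtz)e^{-4^jsz^2}m(z)$ is a bump of norm at most $C\min\{2^jt,2^{-j}/t\}\|m\|_{C^M}$. Thus $W_s\G m(2^{-j}A)$ has an $H$-valued kernel of norm at most $C\|m\|_{C^M}\kappa_j(x-y)$. Since $\|h\otimes b\|_\gamma=\|h\|_H\|b\|$, we get
\begin{equation}\label{Gj}
\G^*(m(2^{-j}A)u)\leq C\|m\|_{C^M}\,\kappa_j*\|u\|.
\end{equation}

Next we compare $\gamma$-norms with discrete sums. The function $-\omega(2^{-k}A)f$ is the integral of $\G f$ over $[2^{-k},2^{1-k}]$ against $dt/t$. These intervals do not overlap, so
\begin{equation}\label{disc}
\|(\omega(2^{-k}A)f(x))_k\|_R\leq C\|\G f(x)\|_\gamma.
\end{equation}
Conversely, a $C^1$ function on $[1,2]$ satisfies $h(\sigma)=\int_1^2h(s)ds+\int_1^2e(\sigma,s)h'(s)ds$, with a fixed kernel $|e|\leq1$. Using this on every dyadic interval, we obtain
\begin{equation}\label{cont}
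\|h\|_\gamma\leq C\int_1^2\Big(\|(h(2^{-k}s))_k\|_G+\|(2^{-k}h'(2^{-k}s))_k\|_G\Big)ds.
\end{equation}
In spaces of finite cotype, an operator with bounded Gaussian sums is $\gamma$-radonifying, and the $\gamma$-norm has the Fatou property \cite[Chapter 9]{HNVW}. We use this without mention when passing to limits.

The following lemma is proved by a classical argument; compare \cite{Ry,SY2}. We write $\mathcal M$ for the Hardy-Littlewood maximal operator.

\begin{Lem}\label{max}
Let $\vartheta$ be a real even Schwartz function without zeros in $[-2,2]$, and let $\mathcal S$ be a countable bounded set of real even Schwartz functions. For $f\in L^1(\R,\B)$ put $g=\sup_k\|\vartheta(2^{-k}A)f\|$ and
$$f^\#(x)=\sup_{\varphi\in\mathcal S,\,k\in\Z}\ \esssup_y\frac{\|\varphi(2^{-k}A)f(y)\|}{(1+2^k|x-y|)^{2n+2}}.$$
Then $\|f^\#\|_1\leq C\|g\|_1$.
\end{Lem}

\begin{proof}
We may assume that $\vartheta\in\mathcal S$. Put $a=2n+2$. Using $\chi$ and $\zeta$, write $\varphi(z)=\sum_{j\geq0}\eta_j(2^{-j}z)\vartheta(2^{-j}z)$, where $\eta_j$ is even, is supported in $[-2,2]$, and has seminorms $O(2^{-j(a+1)})$. Then $\|\varphi(2^{-k}A)f(y)\|$ is at most
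$$C\sum_{j\geq0}2^{-j(a+1)}\int\frac{2^{(k+j)n}\,\|\vartheta(2^{-k-j}A)f(z)\|}{(1+2^{k+j}|y-z|)^a}\,dz.$$
The norm in the numerator is at most $g(z)^{1/2}f^\#(x)^{1/2}(1+2^{k+j}|x-z|)^{a/2}$. Also $1+2^{k+j}|x-z|\leq2^j(1+2^k|x-y|)(1+2^{k+j}|y-z|)$. Since $a/2>n$, it follows that $f^\#\leq C(f^\#)^{1/2}\mathcal M(g^{1/2})$. As $f^\#\leq C\mathcal M(\|f\|)<\infty$ almost everywhere, we get $f^\#\leq C\mathcal M(g^{1/2})^2$. The $L^2$ maximal theorem concludes the proof.
\end{proof}

\subsection{}\label{ss:dy}
In Subsections \ref{ss:dy}--\ref{ss:low}, $\B$ is UMD$^-$ and $1\leq p<\infty$. We fix $q\geq\max\{2,p\}$ for which \eqref{cot} holds.

We use the $3^n$ dyadic systems with generations
$$\D_k^u=\{2^{-k}([0,1)^n+l+(-1)^ku):l\in\Z^n\},\quad u\in\{0,\tfrac13,\tfrac23\}^n.$$
Up to a null set, any cube of side at most $2^{-k}/3$ lies in a cube of some $\D_k^u$. Let $\D$ be any one of the systems. Let $\E_k$ be its conditional expectations, and put $D_k=\E_k-\E_{k-1}$. We identify a family $c=(c_Q)_{Q\in\D}$ in $\B$ with the sequence $c_k=\sum_{Q\in\D_k}c_Q1_Q$.

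As in \cite{Hy2}, choose independent uniformly distributed points $y_Q\in Q$, $Q\in\D$. For a sequence $F$ of functions, define
$$F_k^y=\sum_{Q\in\D_k}F_k(y_Q)1_Q,\qquad\C_p(F)=\big(\E_y\tn{F^y}_p^p\big)^{1/p}.$$
This is a discrete conical square function norm. Jensen's inequality gives $\tn{(\E_kF_k)}_p\leq\C_p(F)$.

\begin{Lem}\label{delay}
Let $j\geq1$.
\begin{itemize}
\item[$(i)$] If each $F_k$ is constant on the cubes of $\D_{k+j}$, then $\C_p(F)\leq Cj\tn F_p$ and $\tn F_p\leq Cj\,\C_p(F)$.
\item[$(ii)$] Let $\theta_k$ be real and constant on the cubes of $\D_{k+j}$, with $\int_Q|\theta_k|^q\leq a^q|Q|$ for all $Q\in\D_k$. Then $\tn{(\theta_kc_k)}_p\leq Cja\tn c_p$ for every family $c$.
\end{itemize}
\end{Lem}

\begin{proof}
We may take the sequences finite. At the cost of a factor $j$, we may restrict $k$ to a progression $k_0,k_0+j,k_0+2j,\dots$. On a cube of $\D_{k_0}$, let $\xi_i(x)$ be the position of the cube of $\D_{k_0+ij}$ containing $x$ within its ancestor in $\D_{k_0+(i-1)j}$. The $\xi_i$ are independent, $F_{k_0+(i-1)j}$ depends on $\xi_1,\dots,\xi_i$, and $F^y$ has the law of $F'$. So $(i)$ follows from Proposition \ref{tang}. For $(ii)$, applying \eqref{cot} for each $x$ gives $\C_p((\theta_kc_k))\leq Ca\tn c_p$, and we use $(i)$.
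\end{proof}

In UMD spaces, estimates of the next type go back to Bourgain \cite{Bou2} and Figiel \cite{Fi}.

\begin{Lem}\label{dil}
For $\lambda\geq1$ we have $\tn{(c_Q1_{\lambda Q})_{Q\in\D}}_p\leq C\lambda^{2n+1}\tn c_p$. In particular, the translates $(\tau^mc)_k=c_k(\cdot+2^{-k}m)$, $m\in\Z^n$, satisfy
\begin{equation}\label{trans}
\tn{\tau^mc}_p\leq C(1+|m|)^{2n+1}\tn c_p.
\end{equation}
\end{Lem}

\begin{proof}
Let $3\lambda\leq2^j<6\lambda$. For $Q\in\D_k$ choose $u$, a cube $R(Q)\in\D^u_{k-j}$ containing $\lambda Q$, and a cube $Q'\in\D^u_{k+1}$ contained in $Q$. Split $\D$ into at most $3^n2^{jn}$ families, in each of which $u$ is fixed and $Q\mapsto R(Q)$ is injective. For one family, put $F_l=\sum_{R(Q)\in\D_l^u}c_Q1_{Q'}$. Then $\tn F_p\leq\tn c_p$ by contraction, and
$$\E_l^uF_l=2^{-(j+1)n}\sum_{R(Q)\in\D^u_l}c_Q1_{R(Q)}.$$
By Lemma \ref{delay}$(i)$ in the system $\D^u$, this family contributes at most $C2^{jn}(j+1)\tn c_p$. It remains to add over the families.
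\end{proof}

A \emph{molecule} for $Q\in\D_k$ is a real function $a_Q$ such that
$$|a_Q(x)|\leq(1+2^k\dist(x,Q))^{-N},\qquad\|\nabla a_Q\|_2\leq2^k|Q|^{1/2}.$$
If $K$ is as in Lemma \ref{ker} with $j=k$, then $|Q|K(\cdot,y)$ is a bounded multiple of a molecule for almost every $y\in Q$.

\begin{Lem}\label{mol}
Let the $a_Q$ be molecules, $U_k=\sum_{Q\in\D_k}a_Qc_Q$, and $\delta=1/(2q)$. For all $j\in\Z$,
$$\tn{(\E_{k+j}U_k)_k}_p\leq C(1+|j|)\tn c_p,\qquad\tn{(D_{k+j}U_k)_k}_p\leq C2^{-\delta j}\tn c_p.$$
\end{Lem}

\begin{proof}
Write $U_k=\sum_ma_k^m(\tau^mc)_k$, where $a_k^m=a_{Q+2^{-k}m}$ on $Q\in\D_k$. Then $|a_k^m|\leq C(1+|m|)^{-N}$. For $j\geq0$ the first inequality follows by contraction and \eqref{trans}. For $j<0$ it follows from the case $j=0$ and Lemma \ref{delay}$(i)$, since $\E_{k+j}U_k=\E_{k+j}\E_kU_k$. This also gives the second inequality for $j\leq0$.

Let $j\geq1$ and $Q\in\D_k$. Poincar\'e's inequality gives $\int_Q|D_{k+j}a_k^m|^2\leq C4^{-j}|Q|$. Hence
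$$\frac1{|Q|}\int_Q|D_{k+j}a_k^m|^q\leq C\min\{4^{-j},(1+|m|)^{-Nq}\}\leq C2^{-j}(1+|m|)^{-Nq/2}.$$
By Lemma \ref{delay}$(ii)$ and \eqref{trans}, the $m$-th term contributes at most
$$Cj2^{-j/q}(1+|m|)^{2n+1-N/2}\tn c_p.$$
This is summable in $m$, because $N>6n+2$.
\end{proof}

\subsection{}\label{ss:syn}
Fix a real even Schwartz function $\phi$ such that $\widehat\phi$ is supported in $[-1,1]$, $\phi(z)=1+O(z^4)$ at the origin, and $\phi\geq1/2$ on $[-2,2]$. Put
$$\psi(z)=z^2(\phi(z/2)+\phi(z)),\qquad\Phi_k=\phi(2^{-k}A),\qquad\Psi_k=\psi(2^{-k}A).$$
The next estimate is proved along the lines of Figiel's $T1$ theorem \cite{Fi}.

\begin{Prop}\label{syn}
For every finite sequence $F$ in $L^p(\R,\B)$,
$$\Big\|\sup_l\Big\|\sum_{k\leq l}\Psi_kF_k\Big\|\,\Big\|_p\leq C\,\C_p(F).$$
\end{Prop}

\begin{proof}
Let $K_k$ be the kernel of $\Psi_k$. Then $\Psi_kF_k=\E_y\sum_{Q\in\D_k}|Q|K_k(\cdot,y_Q)F_k(y_Q)$. So it suffices to fix $y$ outside a null set, and to bound by $C\tn c_p$ the $L^p$ norm of the maximal partial sum of
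$$\sum_k\sum_{Q\in\D_k}|Q|K_k(\cdot,y_Q)c_Q$$
for finitely supported $c$. Let $\eta_Q$ be a smooth function supported in $Q$, with $\int\eta_Q=|Q|$, $|\eta_Q|\leq C$ and $|\nabla\eta_Q|\leq C2^k$. Write
$$|Q|K_k(\cdot,y_Q)=a_Q+(\Psi_k1)(y_Q)\,\eta_Q.$$
Then $a_Q$ is supported in $3Q$, has mean zero, and is a bounded multiple of a molecule.

\emph{The terms $a_Qc_Q$.} Choose $R(Q)\in\D^u_{k-4}$ containing $3Q$. Split the cubes into boundedly many families on which $u$ is fixed and $Q\mapsto R(Q)$ is injective. In one family, regard $a_Q$ as a multiple of a molecule for $R(Q)$. By Lemma \ref{dil}, the relabelled coefficients have norm at most $C\tn c_p$. The functions $U_l=\sum_{R(Q)\in\D_l^u}a_Qc_Q$ satisfy $\E_l^uU_l=0$, so $U_l=\sum_{j\geq1}D^u_{l+j}U_l$. For fixed $j$, $(D^u_{l+j}U_l)_l$ is a martingale difference sequence. By Proposition \ref{tang} and Lemma \ref{mol}, its maximal partial sum has norm at most $C2^{-\delta j}\tn c_p$. We sum over $j$.

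\emph{The remaining terms.} For $Q\in\D_k$ put $\beta_Q=\|\Psi_k1\|_{L^\infty(Q)}$. We claim that
\begin{equation}\label{carl}
\sum_{Q\subset R}\beta_Q^2|Q|\leq C_0|R|,\quad R\in\D.
\end{equation}
Indeed, $\Psi_k1=\Psi_k1_{3R}$ on such a cube $Q$. Write $\Psi_k=(I+4^{-k}L)^{-n}\widetilde\Psi_k$. Then $\beta_Q^2\leq C(\kappa_k*|\widetilde\Psi_k1_{3R}|^2)(x)$ for all $x\in Q$. So the left side of \eqref{carl} is at most $C\sum_k\|\widetilde\Psi_k1_{3R}\|_2^2$. This is at most $C|R|$ by the spectral theorem, since $\psi(0)=0$.

We construct stopping cubes, starting from the maximal cubes with $c_Q\neq0$. The children of a stopping cube $S$ are the maximal $S'\subsetneq S$ with $\sum_{S'\subsetneq Q\subset S}\beta_Q^2>2C_0$. Let $O_S$ be the part of $S$ not covered by its children. The sets $O_S$ are disjoint, and $|O_S|\geq|S|/2$ by \eqref{carl}. Let $\mathcal T_S$ consist of the cubes $Q\subset S$ contained in no child. Then $\sum_{Q\in\mathcal T_S}\beta_Q^21_Q\leq3C_0$. Put
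$$v=\|(c_Q1_Q)_Q\|_R,\qquad v_S=\|(c_Q1_Q)_{Q\in\mathcal T_S}\|_R\leq v.$$
In any Banach space, $\|\sum\alpha_ib_i\|\leq\|\alpha\|_{\ell^2}\|b\|_R$. Hence every partial sum of the remaining terms is bounded by $C\sum_Sv_S$. The function $v_S$ is constant on each child of $S$, so
$$\sum_Sv_S\leq v+\sum_S1_S\inf_Sv.$$
Finally, for $w\geq0$,
$$\sum_S\inf_Sv\int_Sw\leq C\sum_S\int_{O_S}v\,\mathcal Mw\leq C\|v\|_p\|w\|_{p'}.$$
Since $\|v\|_p=\tn c_p$, the proof is complete.
\end{proof}

\subsection{}\label{ss:low}
We prove the lower estimate on $L^p$ and $H^1_L$. Let $f\in L^p(\R,\B)$, $1\leq p<\infty$, and put $F_k=\omega(2^{-k}A)f$. We first show that
\begin{equation}\label{conical}
\C_p\big((\varphi(2^{-k}A)f)_k\big)\leq C_\varphi\tn F_p,\quad\varphi\in\mathcal A.
\end{equation}

Let $0<\epsilon\leq1/4$, $w_k=2^{-\epsilon|k|}$ and $S=\C_p((w_kF_k))$. The weights guarantee that $S\leq\sum w_k\|F_k\|_p<\infty$. Use \eqref{exp} with $\vartheta=\omega$. Its terms have the form
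$$\varphi_i(2^{-l}A)F_l=\E_y\sum_{Q\in\D_l}a_QF_l(y_Q),\quad l=k+i,$$
where $a_Q$ is $C2^{-|i|}$ times a molecule depending on $y_Q$. Also $w_k\leq2^{|i|/4}w_{k+i}$. Lemma \ref{mol} therefore gives, with constants independent of $\epsilon$,
\begin{align*}
\tn{(w_k\E_k\varphi(2^{-k}A)f)}_p&\leq C\sum_i2^{-3|i|/4}(1+|i|)S\leq CS,\\
\tn{(w_kD_{k+j}\varphi(2^{-k}A)f)}_p&\leq C\sum_i2^{-3|i|/4}2^{-\delta(j-i)}S\leq C2^{-\delta j}S,\quad j\geq1.
\end{align*}
For the first of these sequences the norm $\C_p$ equals $\tn\cdot_p$. For the second it is at most $Cj2^{-\delta j}S$, by Lemma \ref{delay}$(i)$. Summing, we obtain
\begin{equation}\label{phiS}
\C_p\big((w_k\varphi(2^{-k}A)f)\big)\leq CS.
\end{equation}
Taking $\varphi=\omega$ and summing only the tail, we see that both norms of $(w_k(F_k-\E_{k+j}F_k))$ are at most $Cj2^{-\delta j}S$. One more use of Lemma \ref{delay}$(i)$ yields
$$S\leq Cj\tn{(w_k\E_{k+j}F_k)}_p+Cj2^{-\delta j}S\leq Cj\tn F_p+Cj^22^{-\delta j}S.$$
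Choosing $j$ large, we get $S\leq C\tn F_p$. Now \eqref{conical} follows from \eqref{phiS} on letting $\epsilon\to0$.

Take $\varphi(z)=z^{-2}(\phi(z/2)-\phi(z))$. It belongs to $\mathcal A$, and $\Phi_{k+1}^2-\Phi_k^2=\Psi_k\varphi(2^{-k}A)$. By Lemma \ref{ker}, $\Phi_k^2f\to0$ uniformly as $k\to-\infty$. Proposition \ref{syn}, \eqref{conical}, \eqref{disc} and Fatou's lemma thus give
$$\Big\|\sup_k\|\Phi_k^2f\|\Big\|_p\leq C\|\G f\|_{L^p(\R,\gamma(H,\B))}.$$
As $k\to\infty$, $\Phi_k^2f\to f$ in $L^p$. (For $f\in L_c^\infty\otimes\B$ this follows from the spectral theorem and the kernel bounds, and in general by density.) Hence $\|f\|_p\leq C\|\G f\|_p$.

For $p=1$ we apply Lemma \ref{max} with $\vartheta=\phi^2$ and the functions $e^{-sz^2}$, $s\in[1,4]\cap\mathbb Q$. This gives
$$\|f\|_{H^1_L}\leq C\|\G f\|_1\leq C\|\G f\|_{H^1_L},$$
which includes the last assertion of the theorem.

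\subsection{}\label{ss:up}
We turn to the upper estimate on $L^p$ and $H^1_L$. Let $\B$ be UMD$^+$ and $1<p<\infty$. By Section \ref{s:M}, $\B$ is $K$-convex, and $\B^*$ is UMD$^-$ and satisfies \eqref{stein}.

Let $\varphi\in\mathcal A$ and let $g$ be a finite sequence in $L^{p'}(\R,\B^*)$. By \eqref{exp} with $\vartheta=\psi$, and by Proposition \ref{syn},
$$\Big\|\sum_k\varphi(2^{-k}A)g_k\Big\|_{p'}\leq C\sum_i\C_{p'}(h^i),\qquad h_l^i=\varphi_i(2^{-l}A)g_{l-i}.$$
Fix $y$. Splitting the integral which defines $h_l^i(y_Q)$ over the cubes $Q+2^{-l}m$, we find
$$(h^i)^y=\sum_m\tau^m\big(\E_l(\theta_l^mg_{l-i})\big)_l,\qquad|\theta_l^m|\leq C2^{-|i|}(1+|m|)^{-N}.$$
By \eqref{trans}, \eqref{stein} and contraction, $\C_{p'}(h^i)\leq C2^{-|i|}\tn g_{p'}$. Summing in $i$ and using \eqref{dual}, we get $\tn{(\varphi(2^{-k}A)f)}_p\leq C\|f\|_p$. This holds uniformly for $\varphi(z)=\psi_0(sz)$ and $\varphi(z)=z\psi_0'(sz)$, $1\leq s\leq2$. So \eqref{cont} gives $\|\G f\|_p\leq C\|f\|_p$. By \eqref{adm} and the maximal theorem, also
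\begin{equation}\label{G2}
\|\G^*f\|_2\leq C\|f\|_2.
\end{equation}

Now let $f\in H^1_L(\R,\B)$. We decompose $f$ by the method of Calder\'on \cite{Ca} and of Song and Yan \cite{SY1}. Put $\Delta_k=\Phi_{k+1}-\Phi_k$, $u_k=(\Phi_{k+1}+\Phi_k)f$, and
$$\mathcal Nf(x)=\sup_k\ \esssup_{|y-x|<2^{3-k}}\big(\|u_k(y)\|+\|\Phi_k^2f(y)\|\big).$$
Lemma \ref{max} with $\vartheta=e^{-z^2}$ gives $\|\mathcal Nf\|_1\leq C\|f\|_{H^1_L}$. The sets $\Omega_i=\{\mathcal Nf>2^i\}$ are open. Put $\rho_i=\dist(\cdot,\Omega_i^c)$ and $X_{i,k}=\{\rho_i\leq2^{2-k}\}$, so that $\|u_k\|\leq2^i$ a.e.\ on $X_{i,k}$. For $J\in\mathbb N$ define
$$g_i=\sum_{|k|\leq J}\Delta_k(1_{X_{i,k}}u_k),\qquad b_i=g_{i+1}-g_i.$$
For fixed $k$, the sets $X_{i,k}$ increase with $i$ to $\R$, and $u_k$ vanishes on their intersection. Hence, in $L^1$,
$$f_J:=\Phi_{J+1}^2f-\Phi_{-J}^2f=\sum_ib_i.$$

We claim that $\|g_i\|_\infty\leq C2^i$. Recall that the kernel of $\Delta_k$ vanishes for $|x-y|>2^{-k}$. If $2^k\rho_i(x)\leq3$, the $k$-th term of $g_i(x)$ equals $\Phi_{k+1}^2f(x)-\Phi_k^2f(x)$. These terms telescope to a difference of two values, each of norm at most $2^i$. If $2^k\rho_i(x)>5$, the term vanishes. At most one term remains, and it is $O(2^i)$. This proves the claim.

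The function $b_i$ is supported in $\Omega_i$, so \eqref{G2} gives $\int_{\Omega_i}\G^*b_i\leq C2^i|\Omega_i|$. By \eqref{Gj}, the $H$-valued kernel of $W_s\G\Delta_k=\sum_jW_s\G\Delta_kZ_j$ is bounded by
$$C\sum_j2^{-|j-k|}\kappa_j(x-y)\leq C2^{-k}|x-y|^{-n-1}.$$
On $X_{i+1,k}\setminus X_{i,k}$ we have $2^{-k}<\rho_i$ and $\|u_k\|\leq2^{i+1}$. Therefore
$$\int_{\Omega_i^c}\G^*b_i\leq C2^i\int_{\Omega_i}\int_{|x-y|\geq\rho_i(y)}\frac{\rho_i(y)}{|x-y|^{n+1}}\,dx\,dy\leq C2^i|\Omega_i|.$$
Summing in $i$ gives $\|\G^*f_J\|_1\leq C\|\mathcal Nf\|_1$. As $J\to\infty$, $W_s\G f_J(x,t)\to W_s\G f(x,t)$ locally uniformly in $t$. By Fatou's lemma, $\|\G^*f\|_1\leq C\|f\|_{H^1_L}$, as required.

\subsection{}
It remains to treat $BMO_L$. We deduce both estimates from their $L^2$ versions. Note that convolution with an integrable function is bounded for $\|\cdot\|_{[r]}$, and that $\kappa_j*\|u\|\leq C\|u\|_{[2^{-j}]}$. Put $\Lambda_l=\chi(2^{-l}A)$ and $\Pi_l=I-\Lambda_l$. Off the diagonal, $\G\Pi_l=\sum_{j>l}\G Z_j$ has an $H$-valued kernel bounded by $C\sum_{j>l}\kappa_j$.

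Let $f\in BMO_L(\R,\B)$, let $B$ be a ball of radius $r$, and put $u=T_rf$. We have $Z_ju=m(2^{-j}A)T_{2^{-j}}f$ for a bump $m$ of norm at most $C\min\{1,4^jr^2\}$. The same is true with $\omega(2^{-j}A)T_{2^{-j}}f$ in place of $T_{2^{-j}}f$. So \eqref{Gj} and \eqref{disc} give
\begin{equation}\label{besov}
\begin{aligned}
\|\G Z_ju\|_{L^\infty(\R,\gamma(H,\B))}&\leq C\min\{1,4^jr^2\}\|f\|_{BMO_L},\\
\|Z_ju\|_\infty&\leq C\min\{1,4^jr^2\}\|\G f\|_{BMO_L}.
\end{aligned}
\end{equation}

Suppose that $\B$ is UMD$^+$. Choose $l$ with $1\leq2^lr<2$, and write
$$\G u=\sum_{j\leq l}\G Z_ju+\G\Pi_l(u1_{2B})+\G\Pi_l(u1_{(2B)^c}).$$
The first term is bounded by $C\|f\|_{BMO_L}$, by \eqref{besov}. The second has $L^2$ norm at most $C|B|^{1/2}\|u\|_{[r]}$. On $B$, the third is bounded by $C\int_{(2B)^c}r|x-y|^{-n-1}\|u(y)\|dy\leq C\|u\|_{[r]}$. Hence $\|\G f\|_{BMO_L}\leq C\|f\|_{BMO_L}$.

Suppose now that $\B$ is UMD$^-$ and that $a=\|\G f\|_{BMO_L}<\infty$. Let $J\geq1$ and choose $l$ with $2^J\leq2^lr<2^{J+1}$. By \eqref{besov}, $\|\Lambda_lu\|_\infty\leq CJa$. Take a $C/r$-Lipschitz function $\eta$ with $1_B\leq\eta\leq1_{2B}$. The kernels of the commutators $[\Pi_l,\eta]$ and $[\G\Pi_l,\eta]$ are bounded by
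$$C(1_{2B}(x)+1_{2B}(y))\,k(x-y),\qquad k(z)=\frac{|z|}r\sum_{j\geq l}\kappa_j(z),$$
and $\|k\|_1\leq C2^{-J}$. So both commutators send $u$ to a function of $L^2$ norm at most $C2^{-J}|B|^{1/2}\|u\|_{[r]}$. Apply the lower $L^2$ estimate to $\Pi_l(\eta u)$ and commute $\eta$ on both sides. We obtain
\begin{align*}
\|\eta\Pi_lu\|_2&\leq C\|\eta\Pi_l\G u\|_2+C2^{-J}|B|^{1/2}\|u\|_{[r]}\\
&\leq C|B|^{1/2}\big(a+2^{-J}\|f\|_{BMO_L}\big).
\end{align*}
Taking the supremum over all balls gives $\|f\|_{BMO_L}\leq CJa+C2^{-J}\|f\|_{BMO_L}$. For large $J$ the last term is absorbed. \qed

\section{Proof of Theorem \ref{ThG}: necessity}\label{s:nec}

By Section \ref{s:M}, it is enough to derive $(D^+)$ from the upper estimate and $(D^-)$ from the lower one. We place the steps of a martingale at widely separated frequencies, as in Bourgain's transference argument \cite{Bou1}. The potential is invisible at high frequencies, in the following sense.

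\begin{Lem}\label{wave}
Let $u\in L^2(\R)$ and $w_\lambda=u\sin(\lambda x_1)$. For every $\epsilon>0$, the spectral projection of $w_\lambda$ onto $\{|A/\lambda-1|>\epsilon\}$ tends to $0$ in $L^2$ as $\lambda\to\infty$.
\end{Lem}

\begin{proof}
By density we may take $u\in C_c^\infty$. Put $h=(A^2-\lambda^2)(A^2+\lambda^2)^{-1}w_\lambda$. Then $\|h\|_2=O(1)$ and $\|Ah\|_2\leq\|Aw_\lambda\|_2=O(\lambda)$. Since $V$ is bounded below, also $\||V|^{1/2}h\|_2=O(\lambda)$. If $\mu_\lambda$ is the spectral measure of $A/\lambda$ associated with $w_\lambda$, then
$$\lambda^2\int\frac{(z^2-1)^2}{z^2+1}\,d\mu_\lambda(z)=\langle(-\Delta-\lambda^2)w_\lambda,h\rangle+\int Vw_\lambda\overline h=O(\lambda).\qedhere$$
\end{proof}

Let $v_1,\dots,v_K$ define a Paley-Walsh martingale. Put $Q_0=[0,2\pi]^n$ and
$$\lambda_k=2^{j_k},\quad\theta_k=\lambda_kx_1,\quad r_k=\sgn\sin\theta_k,\quad u_k=1_{Q_0}v_k(r_1,\dots,r_{k-1}),$$
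where the positive integers $j_1<j_2<\dots<j_K$ are chosen one after another. We write $o(1)$ for an error which can be made arbitrarily small by taking each $j_k$ large in terms of the preceding ones. The $u_k$ take values in a fixed finite-dimensional space, so scalar $L^2$ convergence statements apply to them. As the gaps $j_{k+1}-j_k$ grow, the joint law on $Q_0$ of the $\theta_k$ modulo $2\pi$ tends to that of independent uniform angles. The constants $C$ below do not depend on $K$ or $v$. For each of our spaces $E$,
\begin{equation}\label{loc}
\int_{Q_0}\|T_1g\|\leq C\|g\|_E,\qquad\int_{Q_0}\|\G T_1g\|_\gamma\leq C\|\G g\|_E.
\end{equation}

\subsection{}
Assume the upper estimate. Let $f=\sum r_ku_k$, normalized so that $\|f\|_\infty\leq1$. Then $\|T_1f\|_E\leq C$. This is clear for $L^p$ and $BMO_L$. For $H^1_L$, Lemma \ref{ker} gives $|\partial_sW_s(x,y)|\leq C|x-y|^{-n-2}$, whence $\sup_s\|(W_s-W_{s+1})f(x)\|\leq C(1+|x|)^{-n-2}$. By the hypothesis, \eqref{loc} and \eqref{disc},
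\begin{equation}\label{test}
\int_{Q_0}\big\|(\omega(A/\lambda_k)T_1^2f)_k\big\|_R\leq C.
\end{equation}
Expand $\sgn\sin\theta=\frac4\pi\sum_{l\text{ odd}}l^{-1}\sin l\theta$, and apply Lemma \ref{wave} to finitely many terms at a time. In $L^2$ we get $T_1^2f=f+o(1)$ and
$$\omega(A/\lambda_k)(r_ku_k)=a(\theta_k)u_k+o(1),\qquad a(\theta)=\frac4\pi\sum_{l\text{ odd}}\frac{\omega(l)}l\sin l\theta.$$
Since $\omega$ vanishes at $0$ and at $\infty$, we also have $\omega(A/\lambda_k)(r_iu_i)=o(1)$ for $i\neq k$. In the limit, \eqref{test} becomes $\E\|(a(\theta_k)v_k)\|_R\leq C$, with independent uniform angles. As $a(\theta+\pi)=-a(\theta)$, the moduli $|a(\theta_k)|$ are independent of the signs $r_k$. Their common mean is a positive absolute constant. Jensen's inequality now gives $\E\|v\|_R\leq C$, which is $(D^+)$.

\subsection{}
Assume the lower estimate, and normalize $v$ so that $\|v\|_G\leq1$ everywhere. In particular $\|v_k\|\leq1$. Put
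$$w_k=u_k\sin\theta_k,\qquad f=\sum_kZ_{j_k}w_k,\qquad Y_k=\G Z_{j_k}w_k,\qquad Y_k^0(x,t)=-\psi_0(\lambda_kt)w_k(x).$$
By Lemma \ref{ker}, $f$ belongs to all of our spaces. We claim that $\|\G f\|_E\leq C$.

The map $z\mapsto\zeta(z)\psi_0(z\,\cdot)$ is bounded and continuous with values in $H$, and $\zeta(1)=1$. By Lemma \ref{wave} we may therefore arrange that
\begin{equation}\label{Y1}
\|Y_k-Y_k^0\|_{L^2(\R,\gamma(H,\B))}\leq2^{-k}\lambda_{k-1}^{-n/2},\quad\text{where }\lambda_0=1.
\end{equation}
The Gram matrix of the functions $\psi_0(\lambda_k\cdot)$ has entries $\lambda_k\lambda_l/(\lambda_k+\lambda_l)^2\leq2^{-|k-l|}$, so it is bounded on $\ell^2$. By the ideal property of $\gamma(H,\B)$ and contraction, for every set $I$ of indices,
\begin{equation}\label{Y2}
\Big\|\sum_{k\in I}Y_k^0(x)\Big\|_\gamma\leq C1_{Q_0}(x).
\end{equation}
Finally, \eqref{Gj} gives
\begin{equation}\label{Y3}
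\sup_{s\geq0}\|W_sY_k\|_\gamma\leq C\kappa_{j_k}*1_{Q_0},\qquad\|T_rY_k\|_\gamma\leq C\min\{1,\lambda_k^2r^2\}.
\end{equation}

By \eqref{Y1} and \eqref{Y2}, $\|\G f\|_2\leq C$. Hence $\int_{2Q_0}\G^*f\leq C$. By \eqref{Y3}, the integral of $\G^*f$ off $2Q_0$ is at most $C\sum\lambda_k^{-1}\leq C$. This proves the claim for $H^1_L$ and, by H\"older's inequality, for $L^p$ with $p\leq2$. For $p>2$, we use \eqref{Y2} and the bound $\|Y_k-Y_k^0\|_p\leq C2^{-2k/p}$, which follows from \eqref{Y1} and the uniform boundedness of $Y_k$ and $Y_k^0$.

For $BMO_L$, fix $r$ and let $k_0$ be the first index with $\lambda_{k_0}r>1$, or $k_0=K$ if there is none. By \eqref{Y3}, $\sum_{k\leq k_0}\|T_rY_k\|_\gamma\leq C$. If $k>k_0$, then $r>1/\lambda_{k-1}$, so \eqref{Y1} gives $\|Y_k-Y_k^0\|_{[r]}\leq C2^{-k}$. Together with \eqref{Y2}, this yields $\|\sum_{k>k_0}T_rY_k\|_{[r]}\leq C$. The claim is proved.

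The hypothesis and \eqref{loc} now give $\int_{Q_0}\|T_1f\|\leq C$. By Lemma \ref{wave}, $T_1f=\sum w_k+o(1)$ in $L^2$. In the limit, $\E\|\sum v_k\sin\theta_k\|\leq C$. Conditioning on the signs $r_k$ gives $\frac2\pi\E\|\sum r_kv_k\|\leq C$, which is $(D^-)$. \qed

\section{Appendix}

We check that Theorem \ref{ThG} contains \eqref{old}. Put $\rho(x)=\min\{1/2,(1+|x|)^{-1}\}$. In \cite{BCCFR}, the norm of $f$ in $BMO_\LL(\R,Y)$ is the least common bound for the following averages over balls $B=B(x_0,r)$: those of $\|f-f_B\|$ when $r<\rho(x_0)$, and those of $\|f\|$ when $r\geq\rho(x_0)$. Here $f_B$ is the mean of $f$ on $B$. The space $H^1_\LL(\R,Y)$ is defined by the maximal function of $e^{-t\LL}$. The identifications below are well known for scalar functions.

\begin{Prop}\label{PrH}
Let $L=\LL+\alpha$ with $\alpha>-n$. Then \eqref{adm} holds. For every Banach space $Y$, the spaces $H^1_L(\R,Y)$ and $BMO_L(\R,Y)$ coincide with those of \cite{BCCFR}, with equivalent norms. If $f\in BMO_L(\R,\B)$ and $\sup_r\|\G T_rf\|_{[r]}<\infty$, then $\G f$ is a $\gamma(H,\B)$-valued function satisfying \eqref{growth}, so this supremum is its $BMO_L$ norm in the literal sense.
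\end{Prop}

\begin{proof}
Mehler's formula reads
$$W_t(x,y)=\frac{e^{-\alpha t}}{(2\pi\sinh2t)^{n/2}}\exp\Big(-\frac{|x-y|^2\coth t+|x+y|^2\tanh t}4\Big).$$
Treating $t\leq1$ and $t\geq1$ separately, we deduce that
\begin{equation}\label{meh}
W_t(x,y)+\sqrt t\,|\nabla_xW_t(x,y)|\leq\frac{Ce^{-ct}}{1+t/\rho(x)^2}\,t^{-n/2}e^{-c|x-y|^2/t}.
\end{equation}
Since $\LL\geq n$, we have $\|\nabla u\|_2^2\leq\|\sqrt\LL\,u\|_2^2\leq C\|\sqrt L\,u\|_2^2$. So \eqref{adm} holds.

By \eqref{meh}, used for $\alpha$ and for $0$, the kernel of $W_t-e^{-t\LL}=(e^{-\alpha t}-1)e^{-t\LL}$ is bounded by $C|x-y|^{1-n}e^{-c|x-y|}$, uniformly in $t$. This is integrable, so the two Hardy norms are equivalent.

Suppose that $\|f\|_{BMO_\LL}\leq1$, and let $B=B(x_0,r)$. Then $f$ lies in the classical space $BMO$, and $\|f_B\|\leq C(1+\log^+(\rho(x_0)/r))$. Write $T_rf=T_r(f-f_B)+f_BT_r1$. The quadratic mean on $B$ of the first term is bounded, by \eqref{adm} and the John-Nirenberg inequality. The formula $W_t1(x)=e^{-\alpha t}(\cosh2t)^{-n/2}e^{-\frac12|x|^2\tanh2t}$ gives $|T_r1|\leq C\min\{1,r^2/\rho(x_0)^2\}$ on $B$, so the second term is bounded too. Thus $\|f\|_{BMO_L}\leq C$.

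Conversely, let $\|f\|_{BMO_L}\leq1$. Apply \eqref{meh} to $(W_t-W_{2t})f=W_tT_{\sqrt t}f$, and sum over $t=2^jr^2$, $j\geq0$, noting that $W_tf\to0$ as $t\to\infty$. We get $\|\nabla W_{r^2}f\|\leq C/r$ everywhere, and $\|W_{r^2}f(x)\|\leq C$ whenever $\rho(x)\leq2r$. The latter condition holds on $B(x_0,r)$ if $r\geq\rho(x_0)$. Since $f=T_rf+W_{r^2}f$, it follows that $\|f\|_{BMO_\LL}\leq C$.

Finally, write $\G f=\G T_1f+\sum_j\G W_1Z_jf$. By assumption, $\|\G T_1f\|_{[1]}<\infty$. Since $L\geq n+\alpha>0$, we have $Z_j=0$ for all sufficiently negative $j$. As in \eqref{besov}, the $j$-th term is bounded in $\gamma$-norm by $Ce^{-c4^j}\|f\|_{BMO_L}$. So the series is a bounded function, and $\G f$ satisfies \eqref{growth}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCCFR} J.J. Betancor, A.J. Castro, J. Curbelo, J.C. Fari\~na and L. Rodr\'{\i}guez-Mesa, \emph{$\gamma$-radonifying operators and UMD-valued Littlewood-Paley-Stein functions in the Hermite setting on BMO and Hardy spaces}, arXiv:1202.1675.

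\bibitem{BCFR1} J.J. Betancor, A.J. Castro, J.C. Fari\~na and L. Rodr\'{\i}guez-Mesa, \emph{UMD Banach spaces and square functions associated with heat semigroups for Schr\"odinger and Laguerre operators}, arXiv:1209.4482.

\bibitem{BCFR2} J.J. Betancor, A.J. Castro, J.C. Fari\~na and L. Rodr\'{\i}guez-Mesa, \emph{Conical square functions associated with Bessel, Laguerre and Schr\"odinger operators in UMD Banach spaces}, arXiv:1404.5779.

\bibitem{BCR} J.J. Betancor, A.J. Castro and L. Rodr\'{\i}guez-Mesa, \emph{UMD-valued square functions associated with Bessel operators in Hardy and BMO spaces}, arXiv:1303.5571.

\bibitem{Bou1} J. Bourgain, \emph{Some remarks on Banach spaces in which martingale difference sequences are unconditional}, Ark. Mat. 21 (1983), 163--168.

\bibitem{Bou2} J. Bourgain, \emph{Vector-valued singular integrals and the $H^1$-BMO duality}, in Probability theory and harmonic analysis, Dekker, 1986, 1--19.

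\bibitem{Bu} D.L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. 1 (1973), 19--42.

\bibitem{Ca} A.P. Calder\'on, \emph{An atomic decomposition of distributions in parabolic $H^p$ spaces}, Adv. Math. 25 (1977), 216--225.

\bibitem{CS} T. Coulhon and A. Sikora, \emph{Gaussian heat kernel upper bounds via the Phragm\'en-Lindel\"of theorem}, Proc. London Math. Soc. 96 (2008), 507--544.

\bibitem{CG} S. Cox and S. Geiss, \emph{On decoupling in Banach spaces}, J. Theoret. Probab. 34 (2021), 1179--1212; arXiv:1805.12377.

\bibitem{CV} S. Cox and M. Veraar, \emph{Vector-valued decoupling and the Burkholder-Davis-Gundy inequality}, arXiv:1107.2218.

\bibitem{DG} V.H. de la Pe\~na and E. Gin\'e, \emph{Decoupling}, Springer, 1999.

\bibitem{DY} X.T. Duong and L. Yan, \emph{Duality of Hardy and BMO spaces associated with operators with heat kernel bounds}, J. Amer. Math. Soc. 18 (2005), 943--973.

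\bibitem{Fi} T. Figiel, \emph{Singular integral operators: a martingale approach}, in Geometry of Banach spaces (Strobl, 1989), Cambridge Univ. Press, 1990, 95--110.

\bibitem{Ga} D.J.H. Garling, \emph{Random martingale transform inequalities}, in Probability in Banach spaces 6, Birkh\"auser, 1990, 101--119.

\bibitem{Hy} T. Hyt\"onen, \emph{Littlewood-Paley-Stein theory for semigroups in UMD spaces}, Rev. Mat. Iberoam. 23 (2007), 973--1009.

\bibitem{Hy2} T. Hyt\"onen, \emph{The vector-valued nonhomogeneous $Tb$ theorem}, Int. Math. Res. Not. (2014), 451--511.

\bibitem{HLN} T. Hyt\"onen, S. Li and A. Naor, \emph{Quantitative affine approximation for UMD targets}, Discrete Anal. (2016), Paper No. 6.

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, \emph{Analysis in Banach spaces, Vol. II}, Springer, 2017.

\bibitem{KW} C. Kaiser and L. Weis, \emph{Wavelet transform for functions with values in UMD spaces}, Studia Math. 186 (2008), 101--126.

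\bibitem{Ke} M. Kemppainen, \emph{On vector-valued tent spaces and Hardy spaces associated with non-negative self-adjoint operators}, arXiv:1402.2886.

\bibitem{MS} S. Montgomery-Smith, \emph{Concrete representation of martingales}, Electron. J. Probab. 3 (1998), no. 15.

\bibitem{N1} J. van Neerven, \emph{The vector-valued Stein inequality and dimension-free $R$-sectoriality}, arXiv:2611.12645.

\bibitem{N2} J. van Neerven, \emph{UMD spaces, UMD$^+$ spaces, and Bourgain's vector-valued Stein inequality}, arXiv:2612.17125.

\bibitem{Ry} V.S. Rychkov, \emph{On a theorem of Bui, Paluszy\'nski, and Taibleson}, Proc. Steklov Inst. Math. 227 (1999), 280--292.

\bibitem{SY1} L. Song and L. Yan, \emph{A maximal function characterization for Hardy spaces associated to nonnegative self-adjoint operators satisfying Gaussian estimates}, Adv. Math. 287 (2016), 463--484.

\bibitem{SY2} L. Song and L. Yan, \emph{Maximal function characterizations for Hardy spaces associated with nonnegative self-adjoint operators on spaces of homogeneous type}, J. Evol. Equ. 18 (2018), 221--243.

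\end{thebibliography}

\end{document}
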